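# Bend Minimization of Partial 2-Trees in Õ(n^{5/4}) Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planar orthogonal drawing of a graph is bend-minimum if no such drawing, for any embedding, has fewer bends. For partial 2-trees, Didimo, Kaufmann, Liotta, and Ortali (2023) decide in $O(n^2)$ time whether zero bends suffice, while the best published bound for computing the minimum is $O(n^3\log^2 n)$ (Di Giacomo et al., 2022). We compute a bend-minimum drawing of every partial 2-tree of maximum degree four in $\tilde O(n^{5/4})$ expected time. The number of bends needed by a subgraph is not a convex function of its spirality. Our main tool is an exchange inequality: for a subgraph with $m$ edges, the failure of convexity between two spiralities at distance $d$ is only $\tilde O(m/d)$.

## 1 Introduction

An *orthogonal drawing* represents vertices by points and edges by axis-parallel polylines. *Bend minimization* asks for a planar orthogonal drawing with the fewest bends, and *rectilinear planarity testing* asks whether this number is zero. For a fixed embedding, bend minimization is a flow problem [16], and it takes linear time on series-parallel graphs [8]. When the embedding is free, even the test is NP-hard [11], although the minimum can be found in linear time if the maximum degree is three [10].

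Less is known for partial 2-trees with vertices of degree four. Di Battista, Liotta, and Vargiu [6] minimize bends in $O(n^4)$ time in the biconnected case, and Di Giacomo, Liotta, and Montecchiani [7] do so in $O(n^3\log^2 n)$ time in general. For zero bends, Didimo, Kaufmann, Liotta, and Ortali [9] give an $O(n^2)$-time test. Ortali [15] gives a $2^{O(k)}n$-time test for series-parallel graphs with $k$ vertices of degree four.

We extend the main theorem of [9] from testing to optimization and lower its running time.

- We compute a bend-minimum drawing of a partial 2-tree, over all planar embeddings, in $\tilde O(n^{5/4})$ expected time (Theorem 2). A simple deterministic variant takes $\tilde O((b+1)n)$ time, where $b$ is the optimum.
- We prove an exchange inequality for the cost functions of series-parallel graphs (Theorem 1). It needs no restriction on shared poles, which are the source of the irregular spirality sets exhibited in [9].

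We use the dynamic programming over spiralities of [6, 9], in which a series composition is a min-plus convolution. Cost functions of subgraphs are known to be non-convex in general [3]. Our inequality is an approximate form of the exchange axiom of discrete convex analysis [14], and it is used twice. First, it speeds up every convolution in which one operand comes from a small subgraph. This step builds on an idea of Bringmann and Cassis [4], who convolve two uniformly near-convex sequences by locating squares on which they are almost linear. Second, it shows that the cost function of a large subgraph is almost linear on the range of spiralities that near-optimal drawings use. An approximate pass finds these ranges, and an exact pass works only inside them.

## 2 Preliminaries

Graphs are simple, connected, and of maximum degree four. We use a RAM with $O(\log n)$-bit words, and $\tilde O$ hides factors polylogarithmic in $n$. Intervals are intervals of integers.

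**Orthogonal representations.** A *corner* is a sector between consecutive edges around a vertex. An *orthogonal representation* consists of a planar embedding, a positive integer *angle* $a(\chi)$ for each corner $\chi$, and an integer *rotation* $r(u,v)=-r(v,u)$ for each edge. The angles around each vertex sum to 4. Along the boundary of a face, traversed with the face on the right, $\sum r+\sum(2-a(\chi))$ equals $4$ for an internal face and $-4$ for the external face. The *cost* is the sum of $|r|$ over the edges. The minimum cost equals the minimum number of bends, and a representation of cost $b$ yields a drawing with $b$ bends in $O(n+b)$ time [16]. The minimum is $O(n)$ [2].

We *mark* one corner of the external face. The *weight* $\omega(\chi)$ is $a(\chi)-8$ if $\chi$ is marked, and $a(\chi)$ otherwise. Every face then satisfies

$$\sum r+\sum (2-\omega(\chi))=4. \tag{1}$$

A *pattern* of a vertex is a clockwise cyclic sequence of weights, obtained from positive angles with sum 4 by marking at most one of them. If every vertex has a pattern and every face satisfies (1), then Euler's formula shows that exactly one corner is marked. We therefore have an orthogonal representation.

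In the *priced problem*, each pattern of each vertex has a *price*, which is $\infty$ or a polynomially bounded non-negative integer. The goal is to minimize the cost plus the prices of the chosen patterns. Prices will account for the blocks attached at cutvertices.

**SP-graphs and their components.** An *SP-graph* is a biconnected series-parallel graph. The blocks of a *partial 2-tree* are SP-graphs or single edges. Until Section 5.2 we consider the priced problem on an SP-graph $B$ with $n$ edges.

Compute the unrooted SPQ-tree of $B$ [12]. Replace each S-node by a balanced tree of S-nodes of degree three, so that a path has $O(\log n)$ consecutive S-nodes. Each tree edge splits $B$ into two subgraphs with two common vertices, called *poles*. Each of these subgraphs $H$, with an ordering $(u,v)$ of the poles, is a *component*, and the other one is its *complement* $\bar H$. We always process both orderings.

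A component is an edge, a series composition of two components, or a parallel composition of two or three non-parallel components. These components are its *children*. We write $m(H)$ for the number of edges of $H$. A pole has degree at most three in $H$.

**Tables and convolution.** Let $(f\oplus g)(z)=\min_{x+y=z}\{g(x)+f(y)\}$. A function $f:\mathbb Z\to\mathbb Z$ is a *table* of *slope* $\lambda\in\{1,2,3\}$ and *radius* $R$ if it is $\lambda$-Lipschitz and $f(\pm\sigma)=f(\pm R)+\lambda(\sigma-R)$ for $\sigma\ge R$. We store its *core*, the restriction to $[-R,R]$. To *clip* $\sigma$ is to replace it by the nearest point $\bar\sigma$ of $[-R,R]$.

A table is the convolution of its core with $\lambda|\cdot|$. Hence the convolution of two tables is a table with the smaller slope and the sum of the radii. It is obtained in linear time from the convolution of the cores.

Given $\lambda$, $R$, and finitely many points $(\sigma,v)$, their *completion* is the largest table of slope $\lambda$ and radius $R$ lying on or below all the points. It is the minimum of the functions $v-\lambda|\sigma-\bar\sigma|+\lambda|\cdot-\bar\sigma|$, and two sweeps compute it in linear time.

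**Lemma 1** (Chi, Duan, Xie, and Zhang [5]). *The min-plus convolution of two increasing sequences of $s$ non-negative integers bounded by $O(s)$ can be computed in $\tilde O(s^{3/2})$ expected time.*

The lemma also applies to 3-Lipschitz sequences, after adding $4i$ and a suitable constant to the $i$-th entries.

## 3 Cost Functions of SP-Graphs

### 3.1 Spirality and Cost Functions

Let $H$ be a component with poles $(u,v)$. Embed $H$ together with a virtual edge $uv$. The two faces at the virtual edge define the *left path* and the *right path* from $u$ to $v$. The other faces are *inner*. A *partial solution* of $H$ consists of such an embedding and of:

- a pattern for each non-pole vertex, with $\varphi\in\{0,1\}$ marked corners in total;
- a weight in $[-7,4]$ for each corner of an inner face at a pole;
- edge rotations such that every inner face satisfies (1).

Its cost is $\sum|r|$ plus the prices at the non-pole vertices. Its *state* $q$ consists of $\varphi$ and the left-to-right sequences of weights at the two poles. There are $O(1)$ states.

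The *spirality* of a partial solution is $\sigma=\sum r+\sum(\omega(\chi)-2)$. The sums range over the edges of the left path and over the corners to its left at non-pole vertices. This is a variant of the spirality of [6].

The *cost function* $f_H^q(\sigma)$ is the minimum cost for state $q$ and spirality $\sigma$. We discard the functions that are identically $\infty$. An edge has the single cost function $|\sigma|$.

**Lemma 2.** *Each of the following minima ranges over $O(1)$ rules, which can be listed in $O(1)$ time:*

$$f_H^q(\sigma)=\min\big\{\pi+(f_{H_1}^{q_1}\oplus f_{H_2}^{q_2})(\sigma+s)\big\}\quad\text{if $H$ is a series composition}, \tag{S}$$

$$f_H^q(\sigma)=\min\Big\{\sum_i f_{H_i}^{q_i}(\sigma+s_i)\Big\}\quad\text{if $H$ is a parallel composition}, \tag{P}$$

$$\mathrm{OPT}=\min\Big\{\pi+\min_\sigma\big(f_H^q(\sigma)+f_{\bar H}^{\bar q}(\sigma+s)\big)\Big\}\quad\text{for every } H. \tag{C}$$

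*A rule specifies the states, the shifts, and the price $\pi\ge 0$. The shifts are bounded in absolute value by a constant $c\ge1$. In (S) and (P), $\sum_i\varphi(q_i)\le\varphi(q)$.*

*Proof.* Let $\sigma^*=\sum r+\sum(2-\omega(\chi))$, taken over the right path and the corners to its right at non-pole vertices. Let $\theta$ be the sum of the weights in the state. We show along the way, by induction, that $\sigma-\sigma^*=\theta-8\varphi$.

In a series composition, partial solutions of the children are joined by choosing the weights $\alpha$ and $\beta$ of the left and right corners at their common vertex. This vertex must receive a pattern, whose price is $\pi$. No inner face is created, and

$$\sigma=\sigma_1+\sigma_2+\alpha-2,\qquad \sigma^*=\sigma_1^*+\sigma_2^*+2-\beta.$$

The identity follows because the weights of a pattern sum to $-4$ if it has a mark and to $4$ otherwise.

In a parallel composition, we choose the order of the children and the weights of the corners between them. Suppose that $H_i$ immediately precedes $H_j$, and that the face between them has weights $\alpha,\beta$ at the poles. For this face, (1) reads $\sigma_i^*-\sigma_j=\alpha+\beta$. This gives the identity. It also determines each $\sigma_i-\sigma$ from the states and the order.

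Joining $H$ and $\bar H$ is analogous. There are two new faces, and both poles receive patterns. ∎

Let $\lambda(H)\le3$ be the minimum size of an edge cut separating the poles of $H$. Choose $D=O(\log n)$ such that every descending sequence of $D$ components contains six parallel ones. Let $H'$ be a largest descendant of $H$ at depth $D$, with $m(H')=0$ if there is none. Define

$$M(H)=m(H)-m(H'),\qquad R(H)=cM(H),\qquad L(H)=R(H)+\sum_{H_i\text{ child of }H}R(H_i).$$

**Lemma 3.** *(a) Every cost function of $H$ is a table of slope $\lambda(H)$ and radius $R(H)$. (b) Any two cost functions of $H$ with $\varphi=0$ differ everywhere by $O(1)$.*

*Proof.* (a) Take a vertex set containing $u$ but not $v$, and add $1$ to the rotation of each edge leaving it. This preserves (1) and increases the spirality by one. Subtracting $1$ decreases the spirality. Thus the cost functions are finite and $\lambda(H)$-Lipschitz.

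Consider an optimal partial solution of spirality $\sigma>R(H)$. Treat $H'$ as a leaf, so that the decomposition tree of $H$ has at most $M(H)$ internal nodes. Call a node *positive* if its spirality exceeds $c$ times the number of internal nodes in its subtree. The root is positive. By Lemma 2, a positive series node has a positive child, and all children of a positive parallel node are positive.

Descend to one positive child at series nodes and to all children at parallel nodes. The leaves reached have positive spirality and form a cut directed from $u$ to $v$. If $H'$ is not among them, decreasing their rotations by one saves at least $\lambda(H)$. If $H'$ is among them, then so are at least six edges, one for each of six parallel ancestors of $H'$. Replace $H'$ by a minimum cut of $H'$. Decreasing the rotations now saves at least $6-3\ge\lambda(H)$.

In both cases $f(\sigma-1)\le f(\sigma)-\lambda(H)$, and equality follows from the Lipschitz bound. The case $\sigma<-R(H)$ is symmetric.

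(b) Let $e_1,e_2,\dots$ be the edges leaving $u$, from left to right. If the weight between $e_i$ and $e_{i+1}$ increases by one, we restore (1) by decreasing the rotations of $e_{i+1},e_{i+2},\dots$ by one. The spirality is unchanged. A constant number of such changes and their inverses, at $u$ and similarly at $v$, turns one state into the other. ∎

**Lemma 4.** *The sum of $L(X)$ over $H$ and its descendants $X$ is $\tilde O(m(H))$. If $H$ is a series composition, its smaller child has at most $L(H)$ edges.*

*Proof.* Partition the decomposition tree of $H$ into paths that always continue to a largest child. On such a path $X_0,X_1,\dots$ we have $M(X_i)\le m(X_i)-m(X_{i+D})$, where terms beyond the end are zero. The sum along the path is at most $D\,m(X_0)$. Each edge belongs to the first component of $O(\log n)$ paths, which proves the first claim. For the second, one of the two children is edge-disjoint from $H'$. ∎

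### 3.2 The Exchange Inequality

This subsection proves the following theorem.

**Theorem 1.** *Let $f$ be a cost function of a component $H$. For all integers $\sigma<\sigma'$ and $0\le t\le(\sigma'-\sigma)/25$,*

$$f(\sigma+t)+f(\sigma'-t)\le f(\sigma)+f(\sigma')+\frac{\tilde O(m(H))}{\sigma'-\sigma}.$$

A *pair* of $H$ consists of two cost functions $f,f'$ of $H$ and two integers $\sigma,\sigma'$. Its *length* is $d=\max\{\sigma'-\sigma,0\}$. Its *rank* is the sum of the values $\varphi$ of the two states. Its *defect* is

$$\Delta(t)=f(\sigma+t)+f'(\sigma'-t)-f(\sigma)-f'(\sigma').$$

The defect is 6-Lipschitz and $\Delta(0)=0$. For rank zero, Lemma 3(b) gives $\Delta(d)=O(1)$. We use two operations on pairs.

**Clipping.** Clip $\sigma$ and $\sigma'$ to radius $R(H)$. Let the new pair have length $\bar d\le 2R(H)$ and defect $\bar\Delta$. Then

$$\Delta(t+t')\le\bar\Delta(t)\qquad\text{for } 0\le t\le\bar d,\quad 0\le t'\le d-\bar d. \tag{2}$$

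If $d=0$, or if $[\sigma,\sigma']$ misses $[-R(H),R(H)]$, both sides vanish. Otherwise put $\ell=\bar\sigma-\sigma$ and $\ell'=\sigma'-\bar\sigma'$. These are non-negative and sum to $d-\bar d$. By Lemma 3(a),

$$\Delta(t+t')-\bar\Delta(t)\le\lambda(H)\big(|t'-\ell|+|t'-\ell'|-\ell-\ell'\big)\le0 .$$

**Descending.** Choose rules and arguments that attain $f(\sigma)$ and $f'(\sigma')$ in Lemma 2. They define a pair of each child, with length $d_i$ and defect $\Delta_i$. The ranks of these pairs sum to at most the original rank. Applying the same rules to shifted arguments gives

$$\begin{aligned}
&\text{series:}&& d\le d_1+d_2+2c, &&\Delta(t_1+t_2)\le\Delta_1(t_1)+\Delta_2(t_2);\\
&\text{parallel:}&& d\le d_i+2c\ \text{ for all } i, &&\Delta(t)\le\textstyle\sum_i\Delta_i(t).
\end{aligned}\tag{3}$$

To control the maximum of a defect through these operations, we combine it with the sum. A *profile* of length $d$ is a non-negative function $p$ on $[0,d]$ with $p(0)=p(d)=0$. Put

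$$A(p)=\sum_t p(t),\qquad \Phi(p)=A(p)+d\max p .$$

Note that $\Phi(p)\ge2A(p)$.

**Lemma 5.** *If $p_1,p_2$ are profiles, then $p=p_1\oplus p_2$ is a profile, and*

$$A(p)\le A(p_1)+A(p_2),\qquad \Phi(p)\le\Phi(p_1)+\Phi(p_2)+\min\{A(p_1),A(p_2)\}.$$

*Proof.* Let $p_i$ have length $d_i$ and maximum $\mu_i$, with $\mu_1\ge\mu_2$. Write $A_i=A(p_i)$, $\Phi_i=\Phi(p_i)$, and $\mu=\max p$. The function $p$ lies below the concatenation of $p_1$ and $p_2$, in either order. This proves the first inequality and shows that $\mu\le\mu_1$. If $\mu\le\mu_2$, the second inequality follows too.

Suppose that $p(t^*)=\mu>\mu_2$. The two concatenations show that $d_2<t^*<d_1$. Hence $p_1(t^*-j)+p_2(j)\ge\mu$ for $0\le j<d_2$, and

$$S:=\sum_{t^*-d_2<t\le t^*}p_1(t)\ \ge\ \mu d_2-A_2 .$$

Since $S\le A_1$, we get

$$\Phi(p)\le\Phi_1+A_2+\mu d_2\le\Phi_1+2A_2+A_1\le\Phi_1+\Phi_2+A_1.$$

For the other bound, use $p(t)\le p_1(t-d_2)$ when $d_2<t\le t^*$, and $p(t)\le p_1(t)$ when $t^*<t\le d_1$. These values sum to at most $A_1-S$. The remaining values of $p$ sum to at most $2A_2$. Therefore $A(p)\le A_1+3A_2-\mu d_2$, and

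$$\Phi(p)\le\Phi_1+3A_2\le\Phi_1+\Phi_2+A_2. \qquad ∎$$

Convolving $j$ profiles in a balanced order, we obtain

$$\Phi(p_1\oplus\dots\oplus p_j)\le(1+\lceil\log_2 j\rceil)\sum_i\Phi(p_i). \tag{4}$$

**Lemma 6.** *For every pair of $H$ of rank zero and length $d$, there is a profile $p$ of length $d$ such that $\Delta\le p+O(1)$ on $[0,d]$ and $\Phi(p)=\tilde O(m(H))$.*

*Proof.* Clip the pair. Let $\bar p$ be the profile of length $\bar d$ that equals $\max\{\bar\Delta,0\}$ at interior points. Let $p$ be its convolution with the zero profile of length $d-\bar d$. By (2) and $\bar\Delta(\bar d)=O(1)$, we have $\Delta\le p+O(1)$ with an absolute constant. Lemma 5 gives $A(p)\le A(\bar p)$ and $\Phi(p)\le\Phi(\bar p)$.

If $H$ is an edge, then $\bar p=0$ by convexity. Otherwise descend from the clipped pair, and let $p_i$ be the profiles defined in the same way for the children. Extend profiles by zero when comparing them. By (3) and the Lipschitz bound, $\bar p\le p_1\oplus p_2+O(1)$ in the series case, and $\bar p\le\sum_ip_i+O(1)$ in the parallel case.

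The profile $p_1\oplus p_2$ in the first case, and each $p_i$ in the second, has length at least $\bar d-2c$. Moreover, $\bar d\le2R(H)$ and $\max\bar p\le6\bar d$. Thus the additive constants and the missing length contribute $O(R(H))$ to $A$ and to $\Phi$. By Lemma 5,

$$A(p)\le\sum_iA(p_i)+O(R(H)),\qquad \Phi(p)\le\sum_i\Phi(p_i)+\min_iA(p_i)+O(R(H)).$$

The first recurrence and Lemma 4 give $A(p)=\tilde O(m(H))$. Hence $\min_i A(p_i)$ is at most a polylogarithmic factor times the size of the smallest child. These sizes sum to $O(m(H)\log n)$ over the tree, so $\Phi(p)=\tilde O(m(H))$. ∎

**Proof of Theorem 1.** Fix an integer $\tau\ge2c$. We prove the following by induction on $k\in\{0,1,2\}$.

*Claim.* If a pair of $H$ has rank at most $k$ and length at least $5^k\tau$, then $\Delta(t)\le\tilde O(m(H))/\tau+O(1)$ for $0\le t\le\tau$.

For $k=0$ this follows from Lemma 6. Let the rank be $k\ge1$. We walk down the tree through pairs of rank $k$. We maintain a current pair, of length $d^\circ$ and defect $\Delta^\circ$, a list of profiles whose convolution $P$ has length $\ell$, and a number $Z$. Initially $\ell=Z=0$. The invariants are $d^\circ\ge5^k\tau-\ell$ and

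$$\Delta(t'+t^\circ)\le P(t')+\Delta^\circ(t^\circ)+Z\qquad\text{for }t'\in[0,\ell],\ t^\circ\in[0,d^\circ],\ t'+t^\circ\le\tau .$$

We alternate the following two steps, and stop as soon as $\ell\ge\tau$.

1. Clip the current pair and append a zero profile whose length is the lost length.
2. Descend. This is possible because pairs of an edge have rank zero. If no child pair has rank $k$, stop. Otherwise move to that child, whose siblings have rank zero. Append a zero profile of length $2c$ and add $O(1)$ to $Z$. In the series case, also append the sibling's profile from Lemma 6. In the parallel case, each sibling pair has length at least $\tau$; add to $Z$ the bound on its defect given by the case $k=0$.

The invariants follow from (2), (3), and the Lipschitz bound.

Whenever we descend from a component $X$, its clipped pair has length above $4\tau$, so $R(X)>2\tau$. By Lemma 4 there are $\tilde O(m(H))/\tau$ descents. The siblings encountered are edge-disjoint. Hence $Z=\tilde O(m(H))/\tau$, and $\Phi(P)=\tilde O(m(H))$ by (4).

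If we stop with $\ell\ge\tau$, take $t^\circ=0$ to get $\Delta(t)\le\Phi(P)/\tau+Z$. Otherwise all child pairs have rank below $k$. In the series case one of them, and in the parallel case all of them, have length at least $(5^k-2)\tau/2\ge5^{k-1}\tau$. The induction hypothesis and (3) bound $\Delta^\circ(t)$, and we take $t'=0$. This proves the claim.

Now let $f'=f$ and $d=\sigma'-\sigma$. If $d<50c$, the theorem follows from the Lipschitz bound. If $d>4R(H)$, then $t\le d-\bar d$, and (2) gives $\Delta(t)\le0$. Otherwise apply the claim with $\tau=\lfloor d/25\rfloor$. Its additive constant is $O(m(H)/d)$, because $d\le4R(H)$. ∎

## 4 Convolution of Almost Convex Tables

Let $\eta\ge1$. A real 6-Lipschitz function $f$ on an interval is *$(N,\eta)$-convex* if

$$f(\sigma+t)+f(\sigma'-t)\le f(\sigma)+f(\sigma')+\frac{N}{\sigma'-\sigma}+\eta$$

whenever $\sigma<\sigma'$ and $0\le t\le(\sigma'-\sigma)/25$. We first derive three properties of such functions and then give two convolution algorithms.

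### 4.1 Almost Convex Functions

**Lemma 7.** *Let $h\ge0$ be $(N,\eta)$-convex on $[0,W]$, with $W\ge 1$ and $h(0),h(W)\le\eta$. Then $h=O(N/W+\eta)$.*

*Proof.* For $W<100$, use the Lipschitz bound. Otherwise take $\sigma\le W/2$ and $\sigma'=W$. For $t\le W/50$ we get $h(\sigma+t)\le h(\sigma)+2N/W+2\eta$. Every point of the left half is reached from $0$ in $O(1)$ such steps. The right half is symmetric. ∎

**Lemma 8.** *Let $f,g$ be $(N,\eta)$-convex tables. Suppose that $f+g$ is within $\eta$ of its minimum at two points at distance $W\ge1$. Between these points, $f$ is within $O(N/W+\eta)$ of a linear function.*

*Proof.* Translate the points to $0$ and $W$, and put $\delta=N/W+\eta$. We may assume that $W\ge100$. By Lemma 7, $f+g$ is within $O(\delta)$ of its minimum on $[0,W]$.

Let $T=\lfloor W/100\rfloor$. Take $t\le T$ and points $\sigma,\sigma'\in[0,W]$ with $\sigma'-\sigma\ge W/4$. The defects of $f$ and $g$ for these values are each at most $O(\delta)$, while their sum is at least $-O(\delta)$. Hence

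$$f(\sigma+t)-f(\sigma)=f(\sigma')-f(\sigma'-t)\pm O(\delta).$$

This compares the increment of $f$ on any subinterval of length $t$ with its increment on $[0,t]$ or on $[W-t,W]$. It also compares these two increments with each other.

Subtract a linear function so that $f(0)=f(T)=0$. Then $f(\sigma+t)=f(\sigma)+f(t)\pm O(\delta)$ throughout $[0,W]$, for all $t\le T$. Let $t$ maximize $|f|$ on $[0,T]$. We have $f(2t)=2f(t)\pm O(\delta)$. We also have $|f(2t)|\le|f(t)|+O(\delta)$, by subtracting $T$ from $2t$ if necessary. Thus $|f|=O(\delta)$ on $[0,T]$. A constant number of steps of length $T$ extends the bound to $[0,W]$. ∎

Let $F$ be the lower convex envelope of a table $f$, and put $F''(w)=F(w-1)-2F(w)+F(w+1)\ge0$. A *contact point* is a point where $F=f$. All points outside the core are contact points, and $F''$ vanishes at non-contact points.

**Lemma 9.** *If the table $f$ is $(N,\eta)$-convex, then for all integers $y$ and $s\ge1$,*

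$$f(y)-F(y)\le s\sum_{|w-y|\le s}F''(w)+O(N/s+\eta).$$

*Proof.* Let $y$ lie strictly between consecutive contact points $y_0<y_1$. If $y_1-y_0\ge s/25$, apply Lemma 7 to $f-F$ on $[y_0,y_1]$.

Otherwise let $t=y-y_0$, and let $y_2$ be the first contact point with $y_2\ge y_0+s$. Then

$$f(y)\le F(y_0)+F(y_2)-F(y_2-t)+N/s+\eta .$$

Since $F$ is convex, and linear on $[y_0+s-1,y_2]$,

$$F(y_2)-F(y_2-t)\le t\big(F(y_0+s)-F(y_0+s-1)\big).$$

Also $F(y)=F(y_0)+t(F(y_0+1)-F(y_0))$. Therefore $f(y)-F(y)\le t\sum_{y_0<w<y_0+s}F''(w)+N/s+\eta$. ∎

### 4.2 Convolution Algorithms

In the next two lemmas, only one operand needs to be close to linear or convex.

**Lemma 10.** *Let $f,g$ be integer functions on finite intervals $I,J$. If $f$ is within $\delta$ of a linear function, then $f\oplus g$ can be computed in $\tilde O((|I|+|J|)(\delta+1))$ time.*

*Proof.* Using the chord of $f$ at most doubles $\delta$, so we may assume that we know $\alpha,\beta$ with $|f(y)-\alpha y-\beta|\le\delta$.

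For each $z$, partition $z-I$ into maximal dyadic intervals. Fix a dyadic interval $X$ that meets $J$ and has $|X|\le|I|$. The values $z$ whose partition contains $X$ form an interval of size at most $|X|$. They involve $O(|X|)$ consecutive values $y=z-x$ with $x\in X$.

Let $\mu$ be the minimum of $g(x)-\alpha x$ on $X\cap J$. For these values of $z$, only points with $g(x)-\alpha x\le\mu+2\delta$ can be optimal within $X$. For such a point,

$$g(x)+f(z-x)\in\alpha z+\beta+\mu+[-\delta,3\delta].$$

This value is therefore determined by its residue modulo $k=\lfloor4\delta\rfloor+1$. Multiply $\sum_x\xi^x\zeta^{g(x)\bmod k}$, taken over these points, by $\sum_y\xi^y\zeta^{f(y)\bmod k}$, taken over the relevant $y$. With the FFT this takes $\tilde O(|X|k)$ time, and it reveals all attained residues for every $z$.

The intervals $X$ of one size have total size $O(|I|+|J|)$, and there are logarithmically many sizes. ∎

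**Lemma 11.** *Let $f,g$ be tables of radius at most $L$. If $f$ is $(K^3,K)$-convex, then $f\oplus g$ can be computed in $\tilde O(LK)$ expected time.*

*Proof.* Round $K$ up to a power of two. Enclose the product of the cores in a square whose side is a power of two and is $O(L)$. Translate its corner to the origin. If the side is at most $K^2$, use Lemma 1. Otherwise compute the envelope $F$ of $f$ in $O(L)$ time.

We maintain values $U(z)$, initially $\infty$, and a set of *active* squares, initially the whole square. Each finite $U(z)$ equals $g(x)+f(y)$ for some $x+y=z$. Every point $(x,y)$ of the initial square that lies outside the active squares satisfies $U(x+y)\le g(x)+f(y)$.

In each round the active squares have a common side $s\ge K^2$. Put

$$I_i=[is,(i+1)s-1],\qquad \kappa_i=s\sum_{w\in I_{i-1}\cup I_i\cup I_{i+1}}F''(w).$$

By Lemma 9, $0\le f-F\le\kappa_i+CK$ on $I_i$, for a constant $C$. A round has three steps.

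1. For each active square $Q=I_j\times I_i$ and each $z$, find the point $(x,y)\in Q$ with $x+y=z$ that minimizes $g(x)+F(y)$. Call this minimum $\Lambda_Q(z)$, and update $U(z)$ with $g(x)+f(y)$. Since $F$ is convex, matrix searching [1] does this in $O(s)$ time per square.
2. Discard each $Q$ such that $\Lambda_Q(z)\ge U(z)$ for all $z$.
3. Consider each remaining $Q=I_j\times I_i$. If $\kappa_i\le K$, then $f$ is within $O(K)$ of a linear function on $I_i$, and we convolve on $Q$ by Lemma 10. Otherwise, if $s=K^2$, we convolve on $Q$ by Lemma 1. In these two cases we update $U$ and discard $Q$. In the remaining case we split $Q$ into four squares for the next round.

The invariants are preserved, so the final $U$ is correct. Each active square costs $\tilde O(sK)$. It remains to show that a round splits $O(L/s)$ squares. We prove that it splits $O(1)$ squares for each value of $2j+i$.

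Consider $U$ after Step 1. Every point $(x,y)$ of the initial square with $y\in I_i$ satisfies

$$U(x+y)\le g(x)+F(y)+\kappa_i+CK. \tag{5}$$

Suppose that $2h+1$ split squares share a value of $2j+i$, where $h\ge2$. Let the extreme ones be $I_j\times I_i$ and $I_{j-r}\times I_{i+2r}$, so that $r\ge2h$. Since they survive Step 2, they contain points $(x,y)$ and $(x',y')$ with

$$g(x)+F(y)<U(x+y),\qquad g(x')+F(y')<U(x'+y').$$

Put $a=x-x'$. Both $y+a$ and $y'-a$ lie in $I_{i+r-1}\cup I_{i+r}\cup I_{i+r+1}$. Let $\kappa=\max\{\kappa_{i+r-1},\kappa_{i+r},\kappa_{i+r+1}\}$. Applying (5) to $(x',y+a)$ and $(x,y'-a)$ gives

$$\Gamma:=F(y)+F(y')-F(y+a)-F(y'-a)<2\kappa+2CK.$$

On the other hand,

$$\Gamma=\sum_{y<w<y'}\min\{w-y,\ y'-w,\ a,\ y'-y-a\}\,F''(w).$$

The coefficient of $F''(w)$ is at least $(2h-3)s$ on all intervals from $I_{i+2h-2}$ to $I_{i+2r-2h+2}$. These include the intervals that define $\kappa$. They also include those that define the value $\kappa_{i'}>K$ of the median split square. Hence $\Gamma\ge(2h-3)\max\{\kappa,K\}$, and so $2h-3<2+2C$. ∎

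## 5 Bend Minimization of Partial 2-Trees

We solve the priced problem on SP-graphs and then combine the blocks.

### 5.1 SP-Graphs

**Description of the algorithm.** Put $K=\lceil n^{1/4}\rceil$. Let $H_0$ be the complement of an arbitrary edge. We call $H_0$ and its descendants the *lower components*. A lower component is *small* if it has at most $K^3$ edges, and *large* otherwise. The large components form a subtree with at most $K$ leaves. The algorithm has three phases.

- **Phase 1** computes the cost functions of the small components.
- **Phase 2** approximates those of the large components and of their complements.
- **Phase 3** makes the approximations for the large components exact wherever an optimal solution uses them.

Whenever we obtain upper bounds on values of a cost function of $H$, we store their completion with slope $\lambda(H)$ and radius $R(H)$. By Lemma 3, this is again an upper bound on the cost function.

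Phase 1 applies Lemma 2 bottom-up. A parallel composition takes $O(L(H))$ time. By Theorem 1, the cost functions of a small component are $(\tilde O(K^3),1)$-convex. Thus Lemma 11, with $K$ increased by a polylogarithmic factor, handles a series composition in $\tilde O(L(H)K)$ time. By Lemma 4, the total is $\tilde O(nK)$.

**Lemma 12** (Phase 2). *For some $\eta=\tilde O(K)$, we can compute in $\tilde O(nK)$ expected time a table $\tilde f$ with $f\le\tilde f\le f+\eta$, for every cost function $f$ of a large component or of its complement.*

*Proof.* Process the large components bottom-up and then their complements top-down. The complement of $H_0$ is an edge. The children of any other $\bar H$ are the siblings of $H$ and the complement of its parent. Thus the tables of the children are always available.

We show that processing a component $X$ adds $O(L(X)/K^3)$ to the sum of the errors of its children. By Lemma 4, all errors are then at most $\eta=\tilde O(n/K^3)=\tilde O(K)$.

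A parallel composition adds no error. For a series composition, write $L=L(X)$ and $\delta=\lceil L/K^3\rceil$. Let $\tilde f,\tilde g$ be the operands of a rule, with $\tilde f$ belonging to the smaller child. By Theorem 1 and Lemma 4, $\tilde f$ is $(\tilde O(L),2\eta)$-convex. Define

$$f^*(i)=\lceil\tilde f(\delta i)/\delta\rceil,\qquad g^*(i)=\lceil\tilde g(\delta i)/\delta\rceil .$$

These are tables with unchanged slopes and radius at most $\min\{L,K^3\}$. The table $f^*$ is $(\tilde O(L/\delta^2),2\eta+2)$-convex, and $L/\delta^2\le K^3$. Lemma 11 computes $f^*\oplus g^*$ in $\tilde O(K\min\{L,K^3\})$ time.

By the Lipschitz bound,

$$0\le\delta\,(f^*\oplus g^*)(i)-(\tilde f\oplus\tilde g)(\delta i)\le 8(\delta-1).$$

Completion adds a further error of $O(\delta-1)$ between the sampled points. Since $\delta-1<L/K^3$, the error bound follows.

Processing $X$ therefore takes $\tilde O(\min\{L(X)K,\,n\})$ time. For the lower components, Lemma 4 bounds the total by $\tilde O(nK)$.

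For the complements, partition the tree of large components into $O(K)$ descending paths, on each of which every node but the last has exactly one large child. On such a path $X_1,\dots,X_t$, and for $i>D$, the component $\bar X_{i-D}$ is a descendant of $\bar X_i$ at depth $D$. Hence

$$M(\bar X_i)\le m(X_{i-D})-m(X_i).$$

These values sum to at most $D(m(X_1)-m(X_t))$. The edge sets $X_1\setminus X_t$ of different paths are disjoint, so the sum over all paths is at most $Dn$. Apart from the first $D+1$ nodes of each path, the values $L(\bar X_i)$ thus sum to $\tilde O(n)$. Each of the $\tilde O(K)$ exceptions costs $\tilde O(n)$. ∎

Call $(q,\sigma)$ *relevant* for $H$ if some optimal solution of $B$ restricts to a partial solution of $H$ with state $q$ and spirality $\sigma$. That partial solution has cost $f_H^q(\sigma)$, since otherwise it could be replaced by a cheaper one.

**Lemma 13** (Phase 3). *In $\tilde O(nK)$ expected time we can compute tables $\hat f_H^q$ for all lower components such that $f_H^q\le\hat f_H^q\le f_H^q+\eta$, and $\hat f_H^q(\sigma)=f_H^q(\sigma)$ whenever $(q,\sigma)$ is relevant.*

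*Proof.* For small components use Phase 1. Process the large components $H$ bottom-up. We always include the core of $\tilde f_H^q$ in the completion, which ensures $\hat f_H^q\le f_H^q+\eta$.

If $H$ is a parallel composition, apply (P) to the tables of its children. If it is a series composition with a small child, apply (S) by Lemma 11, with the small child's exact function as the almost convex operand. Both cases take $\tilde O(L(H)K)$ time. They preserve exactness, because an optimal solution induces relevant values on the children.

At most $K$ series compositions have two large children. Let $X$ be a child of such a component $H$. For each rule of (C) for $X$, put $f=f_X^q$ and $g(\sigma)=f_{\bar X}^{\bar q}(\sigma+s)$. The *window* $W$ of this rule is the smallest interval containing all $\sigma$ with

$$\tilde f(\sigma)+\tilde g(\sigma)\le\min(\tilde f+\tilde g)+2\eta .$$

It is found in $\tilde O(n)$ time and has two properties.

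First, it contains every minimizer of $f+g$. Hence every relevant $(q,\sigma)$ lies in one of the $O(1)$ windows for state $q$.

Second, $f+g$ is within $4\eta$ of its minimum at both ends of $W$. Theorem 1 applies to both $X$ and $\bar X$. By Lemma 8, $f$ is within $\tilde O(n/|W|+K)$ of a linear function on $W$, and therefore so is $\hat f$.

Clip $W$ to radius $R(X)$. The resulting interval $I$ is a subinterval of $W$ or a single point. Thus $\hat f$ is within $\tilde O(n/|I|+K)$ of a linear function on $I$.

For each rule of (S) for $H$, take each pair of clipped windows $I_1,I_2$ for the states of that rule. Convolve the restrictions of the children's tables $\hat f_1,\hat f_2$ to $I_1,I_2$. Use Lemma 10, with the function on the longer interval $I$ as the almost linear operand. This takes

$$\tilde O\big(|I|\,(n/|I|+K)\big)=\tilde O(n+L(H)K)$$

time. Apply the shift and the price of the rule, and take the completion of all results.

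To check exactness, let an optimal solution give spiralities $x_1,x_2$ to the children. Their clipped values $\bar x_1,\bar x_2$ lie in one of the pairs of intervals considered. The value computed at $\bar x_1+\bar x_2$ is at most

$$\sum_{i=1,2}\big(\hat f_i(x_i)-\lambda(H_i)\,|x_i-\bar x_i|\big).$$

The completion has slope $\lambda(H)=\min_i\lambda(H_i)$. It therefore yields a value of at most $\hat f_1(x_1)+\hat f_2(x_2)$ at $x_1+x_2$, before the shift and the price are applied. This is the exact value.

The total time is $\tilde O(Kn+K\sum_HL(H))=\tilde O(nK)$. ∎

**Lemma 14.** *An optimal solution of the priced problem on an SP-graph with $n$ edges can be computed in $\tilde O(n^{5/4})$ expected time. Given $\beta\ge0$, a deterministic $\tilde O((\beta+1)n)$-time algorithm finds an optimal solution or reports that $\mathrm{OPT}>\beta$.*

*Proof.* Evaluate (C) for $H_0$ with the tables of Lemma 13. They are upper bounds that are exact at relevant values. Hence the result is $\mathrm{OPT}$, and any minimizer is relevant.

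Proceed top-down. Given a relevant value for $H$, minimize the right side of (S) or (P) using the children's tables. For the same reason, the minimizer is a true optimal decomposition and gives relevant values for the children. In (S), some minimizing split has one argument in its core, since the sum is linear in the split while both arguments are outside their cores. Each step thus takes $O(L(H))$ time. The chosen rules and the spiralities of the edges describe the solution.

For the second algorithm, apply Lemma 2 bottom-up, ignoring core values above $\beta$ and taking completions. A convolution of cores with values in $\{0,\dots,\beta,\infty\}$ is one product of bivariate polynomials, which takes $\tilde O((\beta+1)L(H))$ time. By induction, the resulting upper bounds are exact wherever the true value is at most $\beta$. Lemma 4 bounds the total time, and the solution is recovered as above. ∎

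### 5.2 1-Connected Partial 2-Trees

Let $G$ be a partial 2-tree. A *configuration* of a vertex $v$ consists of:

- a cyclic sequence of slots, one per incident edge, labelled by the blocks of these edges so that no two blocks alternate;
- positive angles between consecutive slots, with sum 4;
- a *pointer* to one of these corners or to one of the blocks at $v$.

The pointer indicates the direction of the external face. A configuration *induces* a pattern for each block $B$ at $v$. Add the angles between consecutive slots of $B$. Unless the pointer is $B$, mark the corner of $B$ that contains its target.

**Lemma 15.** *The graph $G$ has an orthogonal representation of cost $b$ if and only if there are configurations of its vertices, and representations of its blocks with the induced patterns, of total cost $b$. From the latter, a representation of $G$ can be built in linear time.*

*Proof.* Given a representation of $G$, draw it and choose a corner of the external face, say at $v^*$. Let $v^*$ point to this corner. Let every other vertex point to the block containing the first edge of a simple path to $v^*$. In each block, exactly one vertex points outside the block. The corner marked there lies on the external face of the drawing of that block, as required.

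Conversely, consider the tree of incidences between vertices and blocks. Direct the incidence $(v,B)$ towards $B$ if $v$ points to $B$, and towards $v$ otherwise. Each block has exactly one outgoing arc, since it has exactly one marked corner. Each vertex has at most one. Hence the tree is directed towards a single vertex $v^*$.

Attach the blocks outwards from $v^*$, in the positions given by the configurations. At a vertex $v$, attach the blocks directed to $v$ in decreasing order of the total angle $\theta$ of their unmarked corners at $v$. A block nested in an unmarked corner of another has smaller $\theta$. Therefore all edges already present at $v$ lie in the marked corner of the new block, and the new block fits into one corner of the current graph.

If this corner has angle $a$, it is replaced by two corners with angles $a_1,a_2$, where $a=a_1+\theta+a_2$. The external boundary of the new block, without its corner at $v$, contributes $-4-(2-(4-\theta))=-2-\theta$ to the face. Since

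$$(2-a_1)+(2-a_2)-2-\theta=2-a,$$

all face conditions are preserved. ∎

**Theorem 2.** *Let $G$ be an $n$-vertex partial 2-tree of maximum degree four. A planar orthogonal drawing of $G$ with the minimum number $b$ of bends, over all planar embeddings, can be computed in $\tilde O(n^{5/4})$ expected time. It can also be computed deterministically in $\tilde O((b+1)n)$ time.*

*Proof.* Root the incidence tree at any vertex and process the blocks bottom-up. For each block $B$ and each pattern at its parent vertex, we compute the minimum total cost of $B$ and the blocks below it.

This is a priced problem on $B$. At the parent vertex, the given pattern has price zero and all others have price $\infty$. At another vertex $v$, the price of a pattern is the minimum, over the configurations of $v$ that induce it, of the sum of the values computed for the child blocks of $v$. Finite values are polynomially bounded. Indeed, once an embedding and patterns with one mark are fixed, (1) can be satisfied along a spanning tree of the dual with rotations of size $O(n)$.

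There are $O(1)$ priced problems per block. A single edge takes constant time, and Lemma 14 handles the other blocks. At the root we minimize over all configurations. By Lemma 15 the result is $b$, and a top-down pass gives a representation and then a drawing. The block sizes sum to $O(n)$, which proves the first bound.

For the second bound, use the deterministic algorithm of Lemma 14, replacing prices above $\beta$ by $\infty$. Try $\beta=0,1,2,4,\dots$ until the value at the root is at most $\beta$. ∎

## 6 Final Remarks and Open Problems

Bend minimization of partial 2-trees takes $\tilde O(n\cdot\min\{b+1,n^{1/4}\})$ expected time. Lemma 1 is the only randomized step. Replacing it by the deterministic $s^{3/2+o(1)}$-time algorithm of Jin, Park, Saha, and Xu [13] gives a deterministic bound of $n^{5/4+o(1)}$.

Any polynomial improvement of Lemma 1 also improves our exponent. Suppose that 3-Lipschitz sequences of length $s$ can be convolved in $\tilde O(s^{1+\gamma})$ time, with $0<\gamma\le1$. Replacing $K^2$, $K^3$, and $K^4$ by $K^{1/\gamma}$, $K^{1+1/\gamma}$, and $K^{2+1/\gamma}$ in Sections 4 and 5 gives $\tilde O(n^{1+\gamma/(1+2\gamma)})$ time.

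We do not prove that the exponent $5/4$ is optimal, and near-linear bend minimization remains open. Our bound is reached when $n^{1/4}$ subgraphs with $n^{3/4}$ edges each are composed along one path of the decomposition tree. The question of [9], whether rectilinear planarity of all partial 2-trees can be tested in $O(n)$ time, also remains open.

## References

[1] A. Aggarwal, M. M. Klawe, S. Moran, P. Shor, R. Wilber. Geometric applications of a matrix-searching algorithm. *Algorithmica* 2, 1987.

[2] T. Biedl, G. Kant. A better heuristic for orthogonal graph drawings. *Comput. Geom.* 9, 1998.

[3] T. Bläsius, I. Rutter, D. Wagner. Optimal orthogonal graph drawing with convex bend costs. *ACM Trans. Algorithms* 12, 2016.

[4] K. Bringmann, A. Cassis. Faster 0-1-knapsack via near-convex min-plus-convolution. *ESA*, 2023. arXiv:2305.01593.

[5] S. Chi, R. Duan, T. Xie, T. Zhang. Faster min-plus product for monotone instances. *STOC*, 2022. arXiv:2204.04500.

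[6] G. Di Battista, G. Liotta, F. Vargiu. Spirality and optimal orthogonal drawings. *SIAM J. Comput.* 27, 1998.

[7] E. Di Giacomo, G. Liotta, F. Montecchiani. Orthogonal planarity testing of bounded treewidth graphs. *J. Comput. Syst. Sci.* 125, 2022.

[8] W. Didimo, M. Kaufmann, G. Liotta, G. Ortali. Computing bend-minimum orthogonal drawings of plane series-parallel graphs in linear time. *Algorithmica* 85, 2023.

[9] W. Didimo, M. Kaufmann, G. Liotta, G. Ortali. Rectilinear planarity of partial 2-trees. *J. Graph Algorithms Appl.* 27(8):679–719, 2023.

[10] W. Didimo, G. Liotta, G. Ortali, M. Patrignani. Optimal orthogonal drawings of planar 3-graphs in linear time. *SODA*, 2020.

[11] A. Garg, R. Tamassia. On the computational complexity of upward and rectilinear planarity testing. *SIAM J. Comput.* 31, 2001.

[12] C. Gutwenger, P. Mutzel. A linear time implementation of SPQR-trees. *Graph Drawing*, 2000.

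[13] C. Jin, J. Park, B. Saha, Y. Xu. Deterministic monotone min-plus product and convolution. arXiv:2605.07150, 2026.

[14] K. Murota. *Discrete Convex Analysis*. SIAM, 2003.

[15] G. Ortali. Linear-time FPT rectilinear planarity testing of series-parallel graphs. arXiv:2610.37018, 2026.

[16] R. Tamassia. On embedding a graph in the grid with the minimum number of bends. *SIAM J. Comput.* 16, 1987.
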